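\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{remark}
\newtheorem{example}{\bf Example}
\newtheorem{remark}{\bf Remark}
\theoremstyle{plain}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{definition}{\bf Definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem*{theorem*}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\PC{{\mathcal P}}
\def\N{{\mathcal N}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\B{{\mathcal B}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}

\title{B\"ottcher coordinates and matings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the postcritically finite superattracting germs of $(\C^2,0)$. The second iterate of such a germ is either analytically conjugate to a monomial or weighted homogeneous map, or it is a \emph{mating}, glued from two weighted homogeneous maps along the B\"ottcher coordinates of two polynomials. There is no obstruction to mating. We deduce that the topological and analytic classifications of these second iterates agree, up to complex conjugation and Latt\`es maps. In every dimension, we determine which postcritically finite germs with a nondegenerate homogeneous leading part have a B\"ottcher coordinate.
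\end{abstract}

\maketitle

\section*{Introduction}

In one variable, the only invariant of a superattracting fixed point is its degree, since B\"ottcher's theorem conjugates the germ to $z\mapsto z^d$. In several variables, Hubbard and Papadopol \cite{hp} observed that the forward images of the critical set obstruct a conjugacy to the leading terms.

In this article a \emph{superattracting germ} is an analytic germ $F:(\C^m,0)\to(\C^m,0)$ with $F^{-1}\{0\}=\{0\}$ and $D_0F$ nilpotent. Its \emph{postcritical set} $\PC_F$ is the union of the images of its critical set under $F^n$, $n\geq 1$. We call $F$ a \emph{postcritically finite germ} if $\PC_F$ has finitely many components. Buff, Epstein and Koch showed that the shape of $\PC_F$ is the only obstruction. Here is the homogeneous case of \cite[Theorem 1]{bek}, with $\vartheta$ denoting the radial vector field.

\begin{theorem*}[Buff, Epstein, Koch]
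Let $F=H+O(\|z\|^{d+1})$, where $H$ is homogeneous of degree $d\geq 2$ and $H^{-1}\{0\}=\{0\}$. If an analytic vector field $\vartheta+O(\|z\|^2)$ is tangent to the postcritical set near $0$, then $F$ is conjugate to $H$ by an analytic germ tangent to the identity.
\end{theorem*}

Their applications concern postcritically finite germs, and they ask for a topological and an analytic classification of superattracting germs (see also \cite{ab}). We solve both problems for postcritically finite germs in dimension two, after passing to the second iterate.

\begin{example}\label{ex}
The map $(x^2-y^3,y^2)$ appears at the end of \cite{bek} as a postcritically finite map without a B\"ottcher coordinate. It is nevertheless homogeneous if $x$ and $y$ are given weights $3$ and $2$. One might hope that weights always suffice, but consider
\[F(x,y)=(x^2-y^3,\;y^2-x^3).\]
The Jacobian is $xy(4-9xy)$. The axis $x=0$ is exchanged with the cusp $x^2=y^3$, and the axis $y=0$ with the cusp $y^2=x^3$. So the germ of $F$ at $0$ is postcritically finite. Its two postcritical cusps have different tangents, which cannot happen for a weighted homogeneous map. Instead, $F$ resembles $(x^2,y^2-x^3)$ in one region and $(x^2-y^3,y^2)$ in another.
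\end{example}

Several authors have classified or described related germs. Favre \cite{f1} classified the contracting germs of $(\C^2,0)$ whose iterated critical set is invariant and has normal crossings. Favre and Jonsson \cite{fj} introduced the action of a germ on valuations, and Gignac and Ruggiero \cite{gr} showed that it is attracted to a point or a segment. Ueno \cite{ue} constructed B\"ottcher coordinates on wedges for skew products. Endomorphisms of singular surface germs, such as cusps, are studied in \cite{wa,f2}. Globally, the Fatou set of a postcritically finite endomorphism of $\P^m$ consists of superattracting basins, by Rong \cite{ro} for $m=2$ and Sun and Zhao \cite{sz} in general. The germs at the centers of these basins are postcritically finite.

We will show that example \ref{ex} displays the only new phenomenon. A \emph{weight} is a pair $v=(a,b)$ of coprime positive integers, assigned to $x$ and $y$. Let $\ini_vF$ consist of the terms of lowest weight in each component of $F$. We say that $F$ is \emph{adapted} to $v$, with degree $d$, if $H=\ini_vF$ satisfies $H^{-1}\{0\}=\{0\}$ and its components have weights $da$ and $db$. Such a map $H$ is called \emph{weighted homogeneous}.

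\begin{definition}
\emph{Mating data} of degree $d\geq 2$ consist of weights $v=(a,b)$ and $w=(a',b')$ with $a/b<a'/b'$, and maps
\[H_v=\bigl(x^d,P(x,y)\bigr),\qquad H_w=\bigl(Q(x,y),y^d\bigr),\]
weighted homogeneous of degree $d$ for $v$ and $w$ respectively, such that $p(z)=P(1,z)$ and $q(z)=Q(z,1)$ are monic postcritically finite polynomials, neither of them affinely conjugate to $z^d$.
\end{definition}

Any two such polynomials of degree $d$ occur, for example with $v=(1,b)$, $w=(a',1)$ and $a'b>1$. In example \ref{ex}, $p=q=z^2-1$.

\begin{theorem}[Matings]\label{t_mating}
For all mating data there is a postcritically finite germ $F$ with $\ini_vF=H_v$ and $\ini_wF=H_w$, and it is unique up to analytic conjugacy. A punctured neighborhood of $0$ is the union of two forward invariant open sets, on which $F$ is conjugate to restrictions of $H_v$ and $H_w$.
\end{theorem}

We call this germ a \emph{mating}. The next theorem assumes nothing about the leading terms of the germ or about the singularities of its postcritical set.

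\begin{theorem}[Local classification]\label{t_local}
Let $F:(\C^2,0)\to(\C^2,0)$ be a postcritically finite germ. Exactly one of the following holds.
\begin{enumerate}
\item[(0)] $F^2$ is analytically conjugate to $(x^j,y^k)$ with $j,k\geq 2$.
\item[(1)] $F$ is analytically conjugate to a weighted homogeneous map whose postcritical set does not have normal crossings.
\item[(2)] $F^2$ is analytically conjugate to a mating.
\end{enumerate}
\end{theorem}

\begin{theorem}[Topological rigidity]\label{t_top}
Let $F$ and $G$ be topologically conjugate postcritically finite germs of $(\C^2,0)$. Then $F^2$ is analytically conjugate to $G^2$ or to its complex conjugate, unless $F$ is conjugate to a weighted homogeneous lift of a Latt\`es map with orbifold $(2,2,2,2)$.
\end{theorem}

We do not obtain a full classification in higher dimensions. We do show that, for postcritically finite germs, the hypothesis of Buff, Epstein and Koch is almost always automatic. Call an irreducible hypersurface $W$ \emph{exceptional} for an endomorphism $h$ of $\P^{m-1}$ if $h^{-n}(W)=W$ for some $n\geq1$. By \cite{lm,my}, such a hypersurface is a hyperplane; we will not need this.

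\begin{theorem}[B\"ottcher coordinates in any dimension]\label{t_high}
Let $F=H+O(\|z\|^{d+1})$ be a postcritically finite germ of $(\C^m,0)$, $m\geq2$, where $H$ is homogeneous of degree $d\geq2$ and induces an endomorphism $h$ of $\P^{m-1}$. Then $F$ is conjugate to $H$ by an analytic germ tangent to the identity if and only if no exceptional hypersurface of $h$ is a multiple component of the tangent cone of $\PC_F$. In particular, this holds whenever $h$ has no exceptional hypersurface.
\end{theorem}

Each of our models is a proper self-map of a manifold $\B$ on which all orbits tend to $0$. For a monomial or (weighted) homogeneous map, $\B$ is the basin of $0$. For a mating, it is the surface built in section \ref{s_mating}.

\begin{theorem}[Global models]\label{t_global}
Let $f$ be a postcritically finite endomorphism of $\P^m$. An analytic conjugacy from its germ at a superattracting fixed point to one of these models extends to an isomorphism from the immediate basin onto $\B$.
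\end{theorem}

With \cite{ro}, this provides a model for every periodic Fatou component of a postcritically finite endomorphism of $\P^2$.

The proof of theorem \ref{t_local} follows the action of $F$ on the branch vertices of the resolution graph of $\PC_F$. Their behavior under finite covers is classical, and was applied to endomorphisms in \cite{wa,f2,bh}. The main new point is that they are totally invariant and that there are at most two of them (sections \ref{s_inv} and \ref{s_two}). The construction of matings is modelled on the equipotential gluing of polynomials \cite{bek2}, and their uniqueness is proved by a pullback argument in the style of Thurston. Section \ref{s_high} treats higher dimensions, section \ref{s_global} the global statement, and section \ref{s_top} topological conjugacies. We end with some questions.

\section{The Local Result}

\subsection{Set Up}\label{s_setup}

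For all $n\geq 1$ we have $\PC_{F^n}=\PC_F\subseteq F^{-n}(\PC_F)$. Curves are reduced, and a \emph{branch} is an irreducible germ of a curve.

A \emph{valuation} $u$ will mean the order of vanishing along an exceptional curve $E_u\simeq\P^1$ of some modification of $(\C^2,0)$. A finite germ acts on valuations \cite{fj}: there are a valuation $F_\bullet u$ and an integer $c\geq 1$ with $u(\varphi\circ F)=c\cdot (F_\bullet u)(\varphi)$ for all $\varphi$.

Given coordinates, a weight $v=(a,b)$ is a valuation. The curve $E_v$ is the exceptional curve of the weighted blowup, which has the orbifold charts
\begin{equation}\label{e_charts}
(x,y)=(t^a,t^bz)\quad\text{and}\quad (x,y)=(t^az,t^b).
\end{equation}
The points of $E_v$ are called \emph{directions}. They correspond to the polynomials $x$, $y$ and $y^a-\theta x^b$ with $\theta\neq0$, whose weights are $a$, $b$ and $ab$. The direction $x=0$ is a singular point of the blowup if $b\geq2$, the direction $y=0$ is singular if $a\geq 2$, and there are no other singular points. Every branch, and every valuation other than $v$, has a direction at $v$.

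\begin{lemma}\label{l_directions}
If $F$ is adapted to $v$ and $H=\ini_vF$, then the directions of the branches of $\PC_F$ are the components of $\PC_H$.
\end{lemma}

\begin{proof}
We have $\ini_v\Jac F=\Jac H$, so the critical sets of $F$ and $H$ have the same directions. Both maps lift to the weighted blowup, and they induce the same map on $E_v$.
\end{proof}

\subsection{Nodes of a Plane Curve}

Let $D$ be a germ of a curve and let $Z$ be its minimal embedded resolution. A valuation $u$ is a \emph{node} of $D$ if $E_u$ appears in $Z$ and meets the rest of the total transform in at least three points. Let $\N(D)$ be the set of nodes. By minimality, an exceptional curve of $Z$ with self-intersection $-1$ is a node. So $\N(D)$ is empty exactly when $D$ has normal crossings. If $D\subseteq D'$, then the resolution of $D'$ dominates $Z$, so $\N(D)\subseteq\N(D')$.

A direction at a weight is \emph{special} for $D$ if it is singular or contains a branch of $D$.

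\begin{lemma}\label{l_special}
Let $u$ be a weight. A direction at $u$ which contains a node of $D$ is special. Moreover, $u$ is a node if and only if it has at least three special directions.
\end{lemma}

\begin{proof}
Blow up the center of $u$ until $E_u$ appears. At that stage, $E_u$ meets other exceptional curves exactly at the singular directions. To reach a valuation in any other direction $e$, one must perform all these blowups and then blow up $e$. Since $Z$ is obtained by blowing up points on strict transforms of $D$, a direction containing an exceptional curve of $Z$ is special.

So if $E_u$ appears in $Z$, it meets the rest of the total transform exactly at the special directions. If it does not, we create it by further blowups. It then meets the rest of the total transform at most twice, so there are at most two special directions.
\end{proof}

\begin{remark}\label{r_power}
Let $H=(x^d,P)$ be weighted homogeneous for $v=(a,b)$, with $p(z)=P(1,z)$ monic. Then $p(\omega z)=\omega^dp(z)$ whenever $\omega^a=1$. The set $\PC_H$ consists of $x=0$ and the curves $t\mapsto(t^a,t^bz)$, where $z\in\C$ is postcritical for $p$. So $H$ is postcritically finite if and only if $p$ is. In that case, by lemma \ref{l_special}, $v$ is a node of $\PC_H$ if and only if $p$ is not conjugate to $z^d$.
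\end{remark}

\subsection{Branched Covers}

A normal surface $Y$ with a curve $B$ is \emph{toroidal} if $Y-B$ is smooth and, near each point of $B$, the pair is the quotient of $(\C^2,\{t=0\})$ or $(\C^2,\{tz=0\})$ by a finite diagonal group acting freely off the origin. We use the following standard facts \cite[III.5]{bhpv}. A normal finite cover of a toroidal pair, unbranched off $B$, is toroidal. It is monomial in suitable charts, and it induces a bijection on the local branches of the boundary.

Suppose that $D$ does not have normal crossings. The exceptional curves of $Z$ which are not nodes form Hirzebruch--Jung chains. Contracting them gives a surface $Y_D$, which is toroidal for the total transform $B$ of $D$. (It is the log canonical modification of $(\C^2,D)$.) A point where two exceptional curves of $Y_D$ meet is a \emph{corner}.

\begin{lemma}\label{l_cover}
Let $F$ be a finite germ whose critical values lie in $D$, and let $D'=F^{-1}(D)$. Then $F$ lifts to a finite map $Y_{D'}\to Y_D$ unbranched off $B$. In particular, $\N(D')=F_\bullet^{-1}\N(D)$, and the corners of $Y_{D'}$ are the preimages of the corners of $Y_D$.
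\end{lemma}

\begin{proof}
Let $E$ be an exceptional curve of a toroidal modification $(Y,B)$. For $e\in E$, set $n_e=\infty$ if $B$ has two branches at $e$, and otherwise let $n_e$ be the order of the local group. By adjunction,
\[(K_Y+B)\cdot E=-2+\sum_e\Bigl(1-\frac1{n_e}\Bigr).\]
This number is positive on $Y_D$. Indeed, at least three points have $n_e\geq2$ and at least one has $n_e=\infty$, so only $(2,2,\infty)$ must be excluded. That case would give two $(-2)$-curves of $Z$ meeting only $E$. Their rows in the intersection matrix would agree modulo $2$, whereas this matrix is unimodular.

Let $(Y',B')$ be the normalized pullback of $(Y_D,B)$ by $F$. It is toroidal, and $K_{Y'}+B'$ is the pullback of $K_{Y_D}+B$. So every exceptional curve of $Y'$ has at least three points with $n_e\geq 2$. Resolve the singularities of $Y'$ minimally. We get an embedded resolution of $D'$ in which the old curves have at least three neighbors, while the new ones have at most two neighbors and self-intersection at most $-2$. It is therefore the minimal embedded resolution, and $Y'=Y_{D'}$.
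\end{proof}

\subsection{Nodes are Totally Invariant}\label{s_inv}

In sections \ref{s_inv} and \ref{s_two}, $F$ is a postcritically finite germ such that $D=\PC_F$ does not have normal crossings. We write $Y=Y_D$, and call the elements of $\N=\N(D)$ the nodes of $F$. By lemma \ref{l_cover}, $\N\subseteq\N(F^{-1}D)=F_\bullet^{-1}\N$. So $F_\bullet$ maps $\N$ into itself.

Let $G$ be an iterate of $F$ fixing a node $v$. Then $v(\varphi\circ G)=d\cdot v(\varphi)$, with $d\geq2$ because $G$ is superattracting. Set $Y'=Y_{G^{-1}D}$. There are two maps $Y'\to Y$: the finite lift $\widetilde G$, and the contraction $\mu$ of the nodes which are not in $\N$. We identify the two copies of $E_v$ by $\mu$. Then $\widetilde G$ induces a rational map $h:E_v\to E_v$, whose degree we denote by $k$.

A \emph{curvette} at $v$ is a branch whose strict transform crosses $E_v$ transversally at a generic point. The orders of its equation along the exceptional curves are determined by intersection numbers, so they do not depend on the curvette. Fix one, with equation $\varphi$. Its preimage under $G$ is reduced, and consists of $k$ curvettes at $v$ together with curvettes at each of the other preimages of $v$. So for every exceptional curve $E_u$ of $Y'$,
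\begin{equation}\label{e_curvette}
u(\varphi\circ G)\geq k\cdot u(\varphi),\quad\text{with equality if and only if } G_\bullet^{-1}\{v\}=\{v\}.
\end{equation}

\begin{lemma}\label{l_corner}
If $h$ fixes a corner $e=E_v\cap E_w$ of $Y$, then $G_\bullet^{-1}\{v\}=\{v\}$, $h^{-1}\{e\}=\{e\}$ and $G_\bullet w=w$.
\end{lemma}

\begin{proof}
The fibers of $\mu$ are connected. So in $Y'$ the point $e$ is a corner $E_v\cap E_u$, where either $u=w$ or $\mu(E_u)=e$. By lemma \ref{l_cover}, $G_\bullet u=w$. Near $e$, write
\[\mu^*E_v=E_v+\alpha E_u,\qquad \mu^*E_w=\beta E_u,\qquad \widetilde G^*E_w=cE_u.\]
Here $\beta>0$ and $\alpha\geq0$ are rational, and $\alpha=0$ only if $u=w$. Let $j\leq k$ be the local degree of $h$ at $e$. Restricting the last two divisors to $E_v$ gives $c=j\beta$.

Near $e\in Y$, the divisor of $\varphi$ is $v(\varphi)E_v+w(\varphi)E_w$. By \eqref{e_curvette},
\[j\beta\, w(\varphi)=u(\varphi\circ G)\geq k\, u(\varphi)=k\bigl(\alpha\, v(\varphi)+\beta\, w(\varphi)\bigr).\]
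This forces $j=k$, $\alpha=0$, and equality in \eqref{e_curvette}.
\end{proof}

\begin{proposition}\label{p_inv}
We have $F_\bullet^{-1}\N=\N$, so that $Y_{F^{-1}D}=Y$. If an iterate $G$ fixes a node $v$, then $k=d$.
\end{proposition}

\begin{proof}
If there is only one node, then $Y$ has no corner, and neither has $Y_{F^{-1}D}$. Its exceptional set is connected, hence irreducible, and $F_\bullet^{-1}\N=\N$.

Otherwise every node carries a corner. Some node $v$ is fixed by an iterate $G$. Corners of $Y$ on $E_v$ are also corners of $Y'$, so $h$ maps this finite set into itself. By lemma \ref{l_corner}, applied to iterates, each periodic cycle of corners is totally invariant under $h$. So every corner on $E_v$ is periodic, and by the same lemma every neighbor of $v$ is periodic. By connectedness all nodes are periodic. Thus some iterate $G$ satisfies $G_\bullet^{-1}\{v\}=\{v\}$ for all $v\in\N$, and again $F_\bullet^{-1}\N=\N$.

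In both cases $F_\bullet$ permutes $\N$. The last statement is then \eqref{e_curvette} with $u=v$.
\end{proof}

\subsection{At Most Two Nodes}\label{s_two}

\begin{definition}
A postcritically finite germ $G$ is \emph{prepared} if either its only node is a weight to which it is adapted, or it has exactly two nodes $v,w$ and $(v,w,\ini_vG,\ini_wG)$ are mating data.
\end{definition}

\begin{proposition}\label{p_two}
The germ $F$ has one or two nodes. In suitable coordinates, $F$ is prepared in the first case and $F^2$ is prepared in the second.
\end{proposition}

\begin{proof}
We use the following observation twice. Let $w$ be a node, let $(x,y)$ be coordinates, and let $u=(a',b')$ be the weight proportional to $(w(x),w(y))$. Suppose that $w\neq u$. Then the direction of $w$ at $u$ is $x^{b'}=\theta y^{a'}$ with $\theta\neq0$, and it is special. If $b'=1$, then $w(x-\theta y^{a'})>w(x)$. If $b'\geq 2$, then $x=0$ is a second special direction. Recall also that $w$ is bounded on the functions with nonzero differential at $0$.

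\emph{Some node is a weight.} Take any node $w$ and choose the coordinate $x$ to maximize $w(x)$. If $w\neq u$, then $a'\geq b'\geq2$. So $u$ has three special directions, and is a node by lemma \ref{l_special}.

\emph{A node $v=(a,b)$ which is a weight has at most one corner.} Let $G$ be an iterate fixing $v$, and let $\ini_vG=H=(H_1,H_2)$. In the coordinate $y^a/x^b$, the map $h$ is $H_2^a/H_1^b$, a ratio of two forms of degree $d$ in $(x^b,y^a)$. Since $k=d$, these forms are coprime, so $G$ is adapted to $v$.

We may assume that $h$ fixes each corner. If $\psi$ is the polynomial of a corner, lemma \ref{l_corner} shows that $\psi\circ H$ is a constant multiple of $\psi^d$. Hence $\psi^{d-1}$ divides $\Jac H$, which has weight $(d-1)(a+b)$. Therefore
\[\sum_{\rm corners}v(\psi)\leq a+b.\]
In view of the possible weights $a$, $b$, $ab$, there are at most two corners, and a weighted homogeneous change of coordinates moves them to the axes. If there were two, $\Jac H$ would be a constant multiple of $(xy)^{d-1}$, and $\PC_H=\{xy=0\}$. By lemmas \ref{l_directions} and \ref{l_special}, $v$ would not be a node.

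If $v$ has no corner, it is the only node and $F$ is prepared. So suppose that it has one corner $E_v\cap E_w$, which we place at $x=0$. Then $w(x)/w(y)>a/b$.

\emph{The neighbor $w$ is a weight in the same coordinates.} Add to $x$ terms of higher $v$-weight so as to maximize $w(x)$, and define $u=(a',b')$ as above. Suppose that $w\neq u$. If $b'=1$, then $v(y^{a'})>v(x)$ and we contradict maximality. So $b'\geq 2$. The direction $y=0$ at $u$ contains $v$, so it is a third special direction. Thus $u$ is a node which separates $v$ from $w$. This is impossible since $E_v$ meets $E_w$ in $Y$.

So $w=u$. It has only one corner, at $y=0$, and $\N=\{v,w\}$. The germ $G=F^2$ fixes both nodes and is adapted to both. The corner is totally invariant, so the first component of $\ini_vG$ is a multiple of a power of $x$, and the second component of $\ini_wG$ is a multiple of a power of $y$. Both initial parts contain the leading terms of $G_1(x,0)$ and $G_2(0,y)$. So they have the same degree $d$, and after scaling $x$ and $y$ these terms are $x^d$ and $y^d$. By lemmas \ref{l_directions} and \ref{l_special} and remark \ref{r_power}, we obtain mating data.
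\end{proof}

\subsection{The Pullback Argument}

\begin{proposition}\label{p_pullback}
Two prepared germs $F$ and $G$ with the same nodes and the same initial parts are analytically conjugate.
\end{proposition}

\begin{proof}
Let $Y$ be the toric modification whose exceptional set $E$ consists of the nodes. By proposition \ref{p_inv}, it is toroidal for the total transform of $F^{-1}\PC_F$, and also for that of $G^{-1}\PC_G$. We work in a small neighborhood of $E$. We use the charts \eqref{e_charts}, and the chart $(x,y)=(t^az^{a'},t^bz^{b'})$ at the corner if there is one.

In these charts, $F$ and $G$ lift locally to analytic maps. The lifts have the form $(t^dU,V)$ away from the corner, with $U$ a unit. At the corner they have the form $(t^dU,z^dV)$, with $U$ and $V$ units. The restrictions of $U$ and $V$ to $E$ depend only on the initial parts, so we may take them to be the same for $F$ and $G$.

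\emph{An approximate conjugacy.} The strict transforms of $F^{-1}\PC_F$ and $G^{-1}\PC_G$ meet $E$ at the same points, by lemma \ref{l_directions}, and they avoid the corner. Near such a point $(0,z_0)$ they are graphs $z=f(t)$ and $z=g(t)$. Set
\[\chi(t,z)=\bigl(t,\;z+\sigma(|z-z_0|)(g(t)-f(t))\bigr),\]
where $\sigma$ is a cutoff function with small support, equal to $1$ near $0$. This map commutes with the local group. Extending it by the identity, we get a diffeomorphism $\chi$ near $E$ which takes $F^{-1}\PC_F$ to $G^{-1}\PC_G$ and $\PC_F$ to $\PC_G$.

Let $B$ be the total transform of $\PC_G$. Choose a Hermitian metric on the orbifold bundle of vector fields tangent to $B$, and let $\dist$ be the resulting distance on $Y-B$. In coordinates where $B$ is $\{t=0\}$ or $\{tz=0\}$, the metric is comparable to $|dt/t|+|dz|$ or to $|dt/t|+|dz/z|$. There are constants $\delta,\varepsilon,C>0$ and $L\geq 1$ with the following properties, for $\zeta\in\C^2$ near $0$ and outside $F^{-1}\PC_F$.
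\begin{enumerate}
\item[(a)] The inverse branch $g_\zeta$ of $G$ taking $G\chi(\zeta)$ to $\chi(\zeta)$ is defined and $L$-Lipschitz on the ball of radius $\delta$ about $G\chi(\zeta)$.
\item[(b)] $\dist\bigl(G\chi(\zeta),\chi F(\zeta)\bigr)\leq C\|\zeta\|^\varepsilon$.
\item[(c)] $E$ is covered by finitely many open sets, each carrying an analytic map $\chi'$ with $\dist\bigl(\chi'(\zeta),\chi(\zeta)\bigr)\leq C\|\zeta\|^\varepsilon$.
\end{enumerate}

For (a), balls of a fixed small radius lie in simply connected subsets of $Y-B$. Since $G$ is monomial in toroidal charts, vector fields tangent to $B$ lift to analytic vector fields tangent to $G^{-1}B\supseteq B$. Compactness of $E$ gives $L$.

For (b), note that $|t|$, or $|tz|$ at the corner, is $O(\|\zeta\|^\varepsilon)$. The form of the lifts then gives the estimate, except when the image is near the strict transform of $\PC_G$. There $\chi$ is analytic, at the source and at the target. The pullbacks of a local equation of that strict transform by $G\chi$ and by $\chi F$ vanish on the same smooth curve transverse to $E$, and they agree on $E$. So their ratio is a unit equal to $1$ on $E$, which proves (b).

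For (c), take $\chi'=\chi$ near the points $(0,z_0)$ and $\chi'={\rm id}$ elsewhere.

\emph{Convergence.} For $\zeta$ outside the curves $F^{-n}\PC_F$, define
\[\Phi_0=\chi,\qquad \Phi_{n+1}(\zeta)=g_\zeta\bigl(\Phi_n(F\zeta)\bigr),\qquad S(\zeta)=C\sum_{n\geq0}L^{n+1}\|F^n\zeta\|^\varepsilon.\]
Orbits near $0$ decay uniformly faster than any exponential. So $S(\zeta)\to0$ as $\zeta\to0$, and we may assume that $S<\delta/2$. By induction, (a) and (b) show that $\Phi_n$ is defined, that $\dist(\Phi_n,\chi)\leq S$, and that
\[\dist\bigl(\Phi_{n+1}(\zeta),\Phi_n(\zeta)\bigr)\leq CL^{n+1}\|F^n\zeta\|^\varepsilon.\]
Hence $\Phi_n$ converges, faster than any exponential, to a map $\Phi$ with $G\circ\Phi=\Phi\circ F$.

\emph{Analyticity.} Fix any $\zeta_0\neq0$ near $0$. The lift of $F$ is Lipschitz for an orbifold Riemannian metric on $Y$. So there is $\Lambda>1$ such that, for large $n$, $F^n$ maps the Euclidean ball $\Delta_n$ of radius $\Lambda^{-n}$ about $\zeta_0$ into one of the open sets in (c). Define $\Psi_n$ on $\Delta_n$ like $\Phi_n$, starting from $\chi'$ instead of $\Phi_0$. Off a curve, $\Psi_n$ is continuous and satisfies $G^n\circ\Psi_n=\chi'\circ F^n$, so it is analytic there. Being bounded, it extends analytically to $\Delta_n$.

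We have $\|\Phi-\Psi_n\|\leq\epsilon_n$ on a dense subset of $\Delta_n$, where $\epsilon_n$ decays faster than any exponential. So $\Phi$ extends continuously to a punctured neighborhood of $0$. Cauchy's estimates for $\Psi_{n+1}-\Psi_n$ show that $D_{\zeta_0}\Psi_n$ converges, and that the second derivatives of $\Psi_n$ on $\frac12\Delta_n$ are uniformly bounded. Comparing $\Phi$ with $\Psi_n$ on $\frac12\Delta_n-\frac12\Delta_{n+1}$, we see that $\Phi$ is complex differentiable at $\zeta_0$.

Thus $\Phi$ is analytic, and it extends by $\Phi(0)=0$. Since $\dist(\Phi,\chi)\leq S$, the ratios $(x\circ\Phi)/x$ and $(y\circ\Phi)/y$ tend to $1$ at generic points of $E_v$. So $\ini_v\Phi={\rm id}$, and $\Phi$ is invertible.
\end{proof}

\subsection{Constructing Matings}\label{s_mating}

Fix mating data and set $\kappa=b/a$ and $\lambda=a'/b'$, so that $\kappa\lambda>1$. The wedge
\[T=\bigl\{(\xi,\eta)\in\C^2~:~|\xi|^\kappa<|\eta|,\ |\eta|^\lambda<|\xi|\bigr\}\]
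lies in the unit bidisk and is invariant under $M(\xi,\eta)=(\xi^d,\eta^d)$.

The filled Julia set $\K_p$ is connected. Let $\gamma_p:\{|z|>1\}\to\C-\K_p$ be the inverse of the B\"ottcher coordinate of $p$, tangent to the identity at $\infty$. By remark \ref{r_power}, it commutes with the rotations of order $a$. Define $\gamma_q$ likewise. We obtain embeddings of $T$ in $\C^2$,
\[\iota_p(t^a,t^bz)=\bigl(t^a,t^b\gamma_p(z)\bigr),\qquad \iota_q(t^{a'}z,t^{b'})=\bigl(t^{a'}\gamma_q(z),t^{b'}\bigr),\]
which conjugate $M$ to $H_v$ and to $H_w$. Set
\[A_p=\{(t^a,t^bz):0<|t|<1,\ z\in\K_p\},\quad A_q=\{(t^{a'}z,t^{b'}):0<|t|<1,\ z\in\K_q\}.\]
The sets $U_p=A_p\cup\iota_p(T)$ and $U_q=A_q\cup\iota_q(T)$ are open, and invariant under $H_v$ and $H_w$ respectively. Glue them along $T$ to get
\[\B^*=A_p\sqcup T\sqcup A_q.\]
The maps $H_v$ and $H_w$ define a map $F:\B^*\to\B^*$.

\begin{proposition}\label{p_exist}
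Adding one point $0$ to $\B^*$ gives a smooth surface $\B$ on which $F$ is proper and analytic. In suitable coordinates at $0$, $F$ is a postcritically finite germ with $\ini_vF=H_v$ and $\ini_wF=H_w$.
\end{proposition}

\begin{proof}
Choose a smooth toric modification $Z$ of $\C^2$ whose exceptional chain contains $E_v$, $E_w$ and at least three curves between them. Order the chain so that $E_v$ comes before $E_w$. Let $\Gamma$ be the union of the curves between them, with its points on $E_v$ and $E_w$ removed. Let $Z_p$ be the union of $U_p$ and the curves before $E_w$, minus their point on $E_w$. Define $Z_q$ symmetrically. These sets, and $T\cup \Gamma$, are open in $Z$.

The map $\iota_p$ multiplies $\eta$ by an analytic function of $\xi^b/\eta^a$ which equals $1$ at $0$. This monomial vanishes on $\Gamma$. So $\iota_p$ extends to an open embedding $T\cup \Gamma\to Z_p$ which is the identity on $\Gamma$. The same holds for $\iota_q$. Let $Z'$ be the result of gluing $Z_p$ and $Z_q$ along $T\cup \Gamma$.

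Take a weight $(a'',b'')$ of the chain strictly between $v$ and $w$, and set $\tau=\xi^{b''}/\eta^{a''}$. Then $|\tau|>1$ near each boundary point of the overlap in $Z_p$, and $|\tau|<1$ near each boundary point in $Z_q$. So $Z'$ is Hausdorff.

The complement of $\B^*$ in $Z'$ is a chain of curves, each of which lies entirely in $Z_p$ or in $Z_q$. They therefore have the same self-intersections as in $Z$. Blowing them down in the same order gives a smooth surface $\B=\B^*\cup\{0\}$. The function $r$, equal to $|x|$ on $U_p$ and to $|y|^\lambda$ on $A_q$, extends to a proper continuous map $\B\to[0,1)$ which vanishes only at $0$. It satisfies $r\circ F=r^d$. So $F$ extends analytically to $0$, it is proper, and all orbits tend to $0$.

The curves $\{x=0\}\subset Z_q$ and $\{y=0\}\subset Z_p$ meet the chain as they do in $Z$. So they become the axes of coordinates $(\hat x,\hat y)$ at $0$, which vanish along the chain to the same orders as $(x,y)$. In $Z_p$, the ratios $\hat x/x$ and $\hat y/y$ are units near the chain, hence are constant on the union of its compact curves. The same holds in $Z_q$. The constants agree, as one sees on a middle curve of $\Gamma$, and we scale them to $1$. In the coordinates $(\hat x,\hat y)$ we then have $\ini_vF=H_v$ and $\ini_wF=H_w$. In particular $F$ is superattracting. Its postcritical curves are those of $H_v$ in $U_p$ and those of $H_w$ in $U_q$, so they are finite in number.
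\end{proof}

\subsection{Proof of theorems \ref{t_mating} and \ref{t_local}}

Proposition \ref{p_exist} gives the existence statement in theorem \ref{t_mating}, with the open sets $U_p$ and $U_q$. Let $F$ be any postcritically finite germ with the given initial parts. By lemmas \ref{l_directions} and \ref{l_special} and remark \ref{r_power}, both $v$ and $w$ are nodes of $F$. By proposition \ref{p_two} there are no others. So $F$ is prepared, and uniqueness follows from proposition \ref{p_pullback}.

The cases in theorem \ref{t_local} correspond to the number of nodes, so they are mutually exclusive. If $F$ has two nodes, apply proposition \ref{p_two} and theorem \ref{t_mating}. If $F$ has one node $v$, we may assume that it is prepared. By lemmas \ref{l_directions} and \ref{l_special}, $H=\ini_vF$ is postcritically finite with node $v$. It has no other node, since $\PC_H$ is weighted homogeneous. So proposition \ref{p_pullback} conjugates $F$ to $H$.

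Finally, suppose that $\PC_F$ has normal crossings. Then $F^{-1}\PC_F$ has as many branches as $\PC_F$, so the two curves are equal. If $\PC_F$ were smooth, $F$ would be a cyclic cover restricting to an automorphism of $\PC_F$, and $D_0F$ would not be nilpotent. So we may assume that $\PC_F=\{xy=0\}$. After scaling, $F^2=(x^jU,y^kV)$ with $j,k\geq2$ and $U(0)=V(0)=1$. As in one variable, the functions
\[x\prod_{n\geq0}(U\circ F^{2n})^{1/j^{n+1}}\quad\text{and}\quad y\prod_{n\geq0}(V\circ F^{2n})^{1/k^{n+1}}\]
conjugate $F^2$ to $(x^j,y^k)$. This last case is also covered by \cite{f1}.\qed

\section{Higher Dimensions}\label{s_high}

We now prove theorem \ref{t_high}. Set $D=\PC_F$. If $F$ is conjugate to $H$, then $D$ is isomorphic to a reduced cone, so the condition is necessary.

For the converse, blow up the origin. Let $E=\P^{m-1}$ be the exceptional divisor and $\widetilde D$ the strict transform of $D$. Let $W'\subset E$ be an irreducible hypersurface, let $W=h(W')$, and let $\ell$ be the ramification index of $h$ along $W'$. Near a generic point of $W$, take coordinates $(t,u,z)\in\C\times\C^{m-2}\times\C$ with $E=\{t=0\}$ and $W=\{t=z=0\}$. There are similar coordinates near its preimage in $W'$ such that
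\begin{equation}\label{e_normal}
F(t,u,z)=\bigl(t^d,u,g(t,u,z)\bigr),\qquad g(0,u,z)=z^\ell.
\end{equation}

\begin{lemma}\label{l_reduced}
Every multiple component of the tangent cone of $D$ is exceptional for $h$.
\end{lemma}

\begin{proof}
For a component $W$ of the tangent cone, let $s(W)$ be the supremum of the numbers $s$ such that, near a generic point of $W$, $\widetilde D$ lies within distance $O(|t|^s)$ of a smooth hypersurface transverse to $E$. Equivalently, the finite slices $\widetilde D_{t,u}$ have diameter $O(|t|^s)$, since their barycenters form such a hypersurface. If we center $z$ at the barycenter, $\widetilde D$ has an equation $z^\nu+\sum_{i\geq2}a_i(t,u)z^{\nu-i}$, and $s(W)=\min_i{\rm ord}_t(a_i)/i$. So $s(W)$ is positive and independent of the generic point. It is finite exactly when $W$ is a multiple component.

Let $W'$ be a component. Then so is $W=h(W')$. Take $0<s<s(W)$. For small $t\neq0$, the map $g(t,u,\cdot)$ is a proper map of degree $\ell$ from a topological disk onto a fixed disk. Its critical values lie in $\widetilde D_{t^d,u}$, which is contained in a disk $\Delta$ of radius $\rho=O(|t|^{ds})$. So the preimage of $\Delta$ is connected. By Weierstrass preparation it is covered by $\ell$ disks of radius $O(\rho^{1/\ell})$, so its diameter is $O(\rho^{1/\ell})$. It contains $\widetilde D_{t,u}$. Therefore
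\[s(W')\geq\frac d\ell\, s(W).\]

It follows that $h$ maps the finite set of multiple components into itself. If one of them has period $n$, the ramification index of $h^n$ along it is at least $d^n$. Comparing degrees, it is its own full preimage under $h^n$. Every multiple component is preperiodic, so it belongs to one of these totally invariant cycles.
\end{proof}

Let $\varphi$ be a reduced equation of $D$, of order $N$, and let $\m$ be the maximal ideal at $0$. By hypothesis and lemma \ref{l_reduced}, the initial form of $\varphi$ is reduced.

\begin{lemma}\label{l_improve}
Let $j\geq1$. If an analytic vector field $\xi=\vartheta+O(\|z\|^2)$ satisfies $\xi\varphi\in(\varphi)+\m^{N+j}$, then another such vector field $\xi_1$ satisfies $\xi_1\varphi\in(\varphi)+\m^{N+dj}$.
\end{lemma}

\begin{proof}
Expand the meromorphic vector field $d\cdot F^*\xi$ along $E$ as $\sum_{i\geq0}\eta_i$, where $\eta_i$ is rational and homogeneous of degree $i+1$. By Euler's identity, $\eta_0=\vartheta$. Set $\xi_1=\sum_{i<dj}\eta_i$.

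Take any $W'$ and use \eqref{e_normal}. Near a generic point of $W$, the hypersurface $\widetilde D$ is either empty, or smooth and transverse to $E$; in the second case we take it to be $\{z=0\}$. The hypothesis lets us write $\xi=\xi'+t^j\beta\,\partial_z$, where $\beta$ is analytic and $\xi'$ is tangent to $E\cup\widetilde D$. This hypersurface contains the critical values. By Arnol'd's lemma \cite[\S1.4]{bek}, $F^*\xi'$ is analytic and tangent to its preimage. The remaining term pulls back to $t^{dj}(\beta\circ F)(\partial_zg)^{-1}\partial_z$, which does not contribute to $\eta_i$ for $i<dj$. So these $\eta_i$ have no pole along the cone over $W'$. Since $W'$ is arbitrary, $\xi_1$ is polynomial.

Moreover, $\xi_1-d\cdot F^*\xi'$ is $t^{dj}$ times an analytic vector field tangent to $E$. Hence $\xi_1\varphi\in(\varphi,t^{N+dj})$ near generic points of each component of the tangent cone. So if an element of $\xi_1\varphi+(\varphi)$ has order less than $N+dj$, its initial form vanishes on the tangent cone. That form is then divisible by the initial form of $\varphi$, and we can raise the order by subtracting a multiple of $\varphi$.
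\end{proof}

Apply lemma \ref{l_improve} repeatedly, starting with $\xi=\vartheta$ and $j=1$. We find that $\vartheta\varphi$ belongs to $(\varphi)+\m^2\cdot(\partial_1\varphi,\ldots,\partial_m\varphi)+\m^n$ for all $n$. By Krull's intersection theorem, we may drop the last term. So some analytic vector field $\vartheta+O(\|z\|^2)$ is tangent to $D$, and the theorem of Buff, Epstein and Koch applies.\qed

\begin{remark}
The condition in theorem \ref{t_high} cannot be dropped. The germ $(x^2-y^4,y^2-x^2)$ has postcritical set $xy(x+y)(x+y^2)=0$. It is a mating with $v=(1,1)$ and $w=(2,1)$. Its products with $z\mapsto z^2$ give examples in every dimension.
\end{remark}

\section{The Global Result}\label{s_global}

We prove theorem \ref{t_global}, which is the analogue for our models of \cite[Theorem 2]{bek}. Let $\Phi$ conjugate the germ of $f$ at $o$ to the model $G:\B\to\B$, and let $D$ be the postcritical hypersurface of $f$. Choose a ball $V$ about $o$ with $f(V)\subseteq V$. If $V$ is small, then $\Phi$ is injective on $V$, and the iterates of $G$ are unbranched over $\Phi(V-D)$. By the conic structure of $D$, we may also assume that $V'-D\to V-D$ is a homotopy equivalence for every smaller concentric ball $V'$.

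Let $V_n$ be the component of $f^{-n}(V)$ containing $o$, and let $W_n=G^{-n}(\Phi(V))$. The set $W_n$ is connected, because $G$ is proper and $G^{-1}\{0\}=\{0\}$. The maps $f^n:V_n\to V$ and $\Phi^{-1}\circ G^n:W_n\to V$ restrict to connected coverings of $V-D$. They remain connected over $V'-D$, and there $\Phi$ identifies them if $V'$ is small enough. So $\Phi$ extends to an isomorphism of the coverings. By Riemann's extension theorem, it extends to an isomorphism $V_n\to W_n$. The sets $V_n$ increase to the immediate basin and the sets $W_n$ increase to $\B$.\qed

\section{Application to Topological Rigidity}\label{s_top}

We prove theorem \ref{t_top}. A topological conjugacy $\Phi$ from $F$ to $G$ takes $\PC_F$ to $\PC_G$. The resolution graph of a plane curve is a topological invariant \cite{wl}, so $F$ and $G$ have the same number of nodes. In particular, a mating is never topologically conjugate to a monomial or weighted homogeneous map.

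Passing to second iterates, we assume that $F$ and $G$ are models of the same type. For $(x^j,y^k)$, the exponents are the degrees on the two postcritical branches, so they are preserved. In the other cases, $F$ and $G$ have the same degree $d$, since their topological degree is $d^2$.

\subsection{Weighted homogeneous maps}

Transport the weighted circle action of $F$ by $\Phi$ to an action $(R_t)_{|t|=1}$. If $t^{d^n}=1$, then $G^n\circ R_t=G^n$. So $R_t$ is analytic and belongs to the finite deck group of $G^n$. The connected group of weighted scalings of $G$ normalizes this deck group, hence commutes with it. By density, every $R_t$ is analytic and commutes with the scalings. It acts on directions by a M\"obius transformation. By continuity in $t$, it fixes each special direction, and there are at least three. So $R_t$ is a scaling, necessarily by $t$ or by $t^{-1}$. Replacing $G$ by its complex conjugate if needed, we assume that $\Phi$ commutes with the circle actions.

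Then $\Phi$ preserves the orientation of each branch of $\bigcup F^{-n}\PC_F$. Since two branches intersect positively, it preserves the orientation of $\C^2$. It also preserves the orders of the stabilizers, so we may assume that the two weights are equal.

Let $h$ and $h'$ be the maps induced on $\P^1$, and let $\Sigma$ and $\Sigma'$ be the sets of special directions. By lemma \ref{l_cover}, these sets are forward invariant and contain the critical values. Using the Green functions \cite{hp}, identify the quotients of $\C^2-\{0\}$ by the circle with $\P^1\times(0,\infty)$, so that the maps become $(h(z),r^d)$ and $(h'(z),r^d)$. For small $r$, let $\phi_r(z)$ be the first coordinate of $\Phi(z,r)$. Then
\[\phi_{r^d}\circ h=h'\circ\phi_r.\]
The maps $\phi_r$ form a continuous family of proper homotopy equivalences $\P^1-\Sigma\to\P^1-\Sigma'$ of degree $1$. So they are properly homotopic to an orientation preserving homeomorphism $\psi_0$. Lifting the homotopy gives a homeomorphism $\psi_1$, isotopic to $\psi_0$ relative to $\Sigma$, with $\psi_0\circ h=h'\circ\psi_1$.

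Thurston's rigidity theorem with marked points \cite{dh,bct} says that in this situation, if the orbifold of $h$ is not $(2,2,2,2)$, a M\"obius transformation agreeing with $\psi_0$ on $\Sigma$ conjugates $h$ to $h'$. It fixes the singular directions, so it lifts to a weighted homogeneous change of coordinates. Two weighted homogeneous lifts of $h'$ differ by a scaling, and so are conjugate by a scaling.

\subsection{Matings}

Let $(v,w,p,q)$ and $(v',w',p',q')$ be the data of $F$ and $G$, and use the notation of section \ref{s_mating}. We may assume that the polynomials are centered. For $p$, this is automatic if $a\geq2$, and if $a=1$ a translation does not change the mating.

Consider the points of $\B^*$ near which the increasing union $\bigcup F^{-n}\PC_F$ is not stationary. They form the two connected sets $\partial A_p$ and $\partial A_q$. The wedge $T$ is the only component of their complement whose closure meets both. So, exchanging the coordinates of $G$ if needed, near $0$ the map $\Phi$ takes $T$ to $T'$ and $\partial A_p$ to $\partial A_{p'}$.

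Write points of $T$ as $(\rho,\theta)$, where $\rho=(\log|\xi|,\log|\eta|)$ lies in a sector and $\theta\in\R^2/\Z^2$ is the pair of arguments. The deck transformations of the iterates of $M$ are translations in $\theta$, and they are dense in the torus. They are conjugated by $\Phi$ to deck transformations, so
\[\Phi(\rho,\theta)=\bigl(\rho'(\rho),\,\Theta\theta+\psi(\rho)\bigr),\qquad \Theta\in{\rm GL}_2(\Z),\qquad \psi(d\rho)=d\,\psi(\rho).\]
Conjugate the data of $G$ by a suitable diagonal matrix of $(d-1)$-th roots of unity. Then $\psi$ has a continuous lift $(\psi_1,\psi_2)$ to $\R^2$ satisfying the same equation.

The Julia set of $p$ is locally connected, so $\gamma_p$ extends continuously to the unit circle. Write $\alpha\sim_p\alpha'$ if the rays with these angles land together. As $\rho$ tends to a point $\rho_*$ on the side of the sector facing $A_p$, the tori converge to a quotient of $\R^2/\Z^2$ by the relation
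\[R_p:\qquad (as,bs+\alpha)\sim(as,bs+\alpha')\quad\text{whenever }\alpha\sim_p\alpha'.\]
Let $\psi_*\in\R^2/\Z^2$ be any limit value of $\psi$ at $\rho_*$. Since $\Phi$ is continuous and injective, $\theta\mapsto \Theta\theta+\psi_*$ takes $R_p$ onto $R_{p'}$.

Because $p$ is postcritically finite and not conjugate to $z^d$, its Julia set is not a Jordan curve. So $\sim_p$ has a nontrivial class and, by pulling back, infinitely many. Distinct classes are unlinked, so only finitely many contain a pair with a given nonzero difference. This has two consequences. The differences of $R_p$-equivalent points form an infinite subset of $\{0\}\times\R/\Z$. Also, the translations preserving $R_p$ form a proper closed subgroup, whose identity component is the circle $\{(as,bs)\}$.

The same holds for $q$. So $\Theta$ preserves both axes, $\Theta v=\pm v'$ and $\Theta w=\pm w'$. Hence $\Theta=\pm{\rm id}$, $v=v'$ and $w=w'$. After complex conjugation, we may assume that $\Theta={\rm id}$.

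The translations taking $R_p$ to $R_{p'}$ form a coset of the subgroup above. So $a\psi_2-b\psi_1$ has only finitely many limit values modulo $1$ along the side of the sector. By continuity it tends to a constant there. The equation $\psi(d\rho)=d\,\psi(\rho)$ forces this constant to be $0$. Thus $\psi_*$ lies on the circle $\{(as,bs)\}$, and $R_p=R_{p'}$.

A monic centered postcritically finite polynomial of degree $d$ is determined by the relation $\sim_p$ (see \cite{po,ik}). So $p=p'$, and likewise $q=q'$. The two matings have the same data, which proves theorem \ref{t_top}.\qed

\section{Questions for further study}

Can a mating be the germ of a postcritically finite endomorphism of $\P^2$? If not, theorems \ref{t_local} and \ref{t_global} give a global weighted B\"ottcher coordinate, for an iterate, on every periodic Fatou component of such a map. Example \ref{ex} shows that some matings are germs of polynomial maps. Which matings are algebraic?

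For a mating, the tori of the wedge converge to the unit torus, which carries the two relations $R_p$ and $R_q$. When do they generate a closed equivalence relation with finite classes? Is this the condition for $\B$ to be isomorphic to a bounded domain?

In dimension three and higher, does every postcritically finite germ have an iterate whose leading part, in suitable coordinates, is a direct sum of weighted homogeneous maps? Can all such germs be glued from homogeneous pieces, with a polyhedral cone of weights in place of the sector spanned by $v$ and $w$?

\end{document}
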